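\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mZ}{\mathfrak{Z}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\Sk}{\mathrm{Skolem}}
\newcommand{\blk}[1]{\langle #1\rangle}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\title{The complexity of the Skolem Problem\\ in rings of positive characteristic}
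\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Shafrir proved that the Skolem Problem is decidable over every finitely generated commutative ring $\mR$ of positive characteristic. We determine its complexity. If the characteristic is a prime power, the problem is $\NP$-complete when $\mR$ is infinite and lies in $\PT$ when $\mR$ is finite. Over an infinite ring of arbitrary positive characteristic, it is $\NP$-hard, lies in $\NP^{\RP}$, and is equivalent to SAT under randomised reductions. For recurrences of bounded order it always lies in $\PT$. The least zero is at most doubly exponential in the input size, and it can be that large. The main ingredient is a quantitative form of Derksen's theorem: apart from periodic zeros, the base-$p$ expansion of a zero consists of polynomially many periodic blocks, each with a period of polynomial length.
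\end{abstract}

\section{Introduction and Main Results}

A \emph{linear recurrence sequence} (LRS) of order $d$ over a commutative ring $\mR$ is a sequence $\gamma\in\mR^{\N}$ with
\begin{equation}\label{eq:rec}
\gamma_n=a_1\gamma_{n-1}+\cdots+a_d\gamma_{n-d}\qquad(n\ge d),
\end{equation}
where $a_1,\ldots,a_d\in\mR$. We allow $a_d=0$. The Skolem Problem, written $\Sk(\mR)$, asks whether the zero set $\mZ(\gamma)=\{n\in\N\mid\gamma_n=0\}$ is non-empty. Over $\Z$ the problem is $\NP$-hard~\cite{BP} and is not known to be decidable; see~\cite{LOW} for recent conditional progress. For integer sequences of order at most four it lies in $\mathsf{coRP}$~\cite{BOW}.

Much more is known in positive characteristic. Derksen~\cite{Der} gave an effective description of $\mZ(\gamma)$ over fields of characteristic $p$ and over $\F_p$-algebras. Dong and Shafrir~\cite{DS1} proved that $\Sk(\mR)$ is decidable for every finitely generated $\mR$ of characteristic $T>0$, using their theorem on S-unit equations in modules~\cite{DS0} and a theorem of Karimov et al.~\cite{KLNOW}. They later shortened the proof and extended the description of zero sets to multi-dimensional sequences~\cite{DS2}. These theorems on rings come without complexity bounds. For fields, Derksen~\cite{Der} and Adamczewski and Bell~\cite{AB} bound the size of an automaton recognising $\mZ(\gamma)$. Over $\F_p[X]$, searching such an automaton takes polynomial space. To our knowledge, membership in $\NP$ was not known even for that ring.

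We fix $\mR$ together with a finite list of generators. The input consists of $a_1,\ldots,a_d$ and $\gamma_0,\ldots,\gamma_{d-1}$, written as polynomials in the generators in dense form, so that degrees are counted in unary. Its length is denoted by $\|\gamma\|$. Implied constants may depend on $\mR$. Our main result is:

\begin{thrm}\label{thm:main}
Let $\mR$ be a finitely generated commutative unitary ring of characteristic $T>0$.
\begin{enumerate}[nosep,label=(\roman*)]
\item If $T$ is a prime power, then $\Sk(\mR)$ is $\NP$-complete for infinite $\mR$, and lies in $\PT$ for finite $\mR$.
\item For every $T$, $\Sk(\mR)$ lies in $\NP^{\RP}$ and has a randomised polynomial-time many-one reduction to SAT. It lies in $\NP$ if $\mR/p\mR$ is infinite for at most one prime $p$. It is $\NP$-hard whenever $\mR$ is infinite.
\item For every $T$ and every fixed $d$, the restriction of $\Sk(\mR)$ to order at most $d$ lies in $\PT$.
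\end{enumerate}
\end{thrm}

\begin{thrm}\label{thm:least}
Let $\mR$ be as above. If $\gamma$ has a zero, its least zero is at most $2^{2^{\|\gamma\|^{O(1)}}}$, and at most $2^{\|\gamma\|^{O(1)}}$ when the order is fixed. If $\mR$ is infinite, then for some $\varepsilon>0$ there are arbitrarily large inputs $\gamma$ whose least zero exceeds $2^{2^{\|\gamma\|^{\varepsilon}}}$.
\end{thrm}

In particular, the Skolem Problem is $\NP$-complete over every infinite finitely generated field of positive characteristic. Indeed, if $b$ is the product of the denominators in the input, then $(b^{n+1}\gamma_n)_n$ is an LRS of polynomial size over a fixed finitely generated subring.

We comment on the scope of Theorem~\ref{thm:main}. Its algorithms can be constructed from a presentation of $\mR$, so it contains the decidability theorem of~\cite{DS1}. The ring has to be fixed for the complexity bounds: if it is part of the input, deciding whether a constant sequence vanishes is the ideal membership problem, which is $\mathsf{EXPSPACE}$-hard~\cite{MM}. In~(ii), randomness serves only to compare two integers given by arithmetic circuits. We have not removed it, although $\PT=\RP$ would. We also do not decide whether $\Sk(\mR)\in\PT$ for finite rings whose characteristic is not a prime power.

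\paragraph*{Overview of main contributions and proof structure.}
By Theorem~\ref{thm:least}, an $\NP$ algorithm cannot write down a zero in binary. We will show that the least zero has a short compressed form, and that this form can be checked quickly.

Let $B=\F_p[X_1,\ldots,X_m]$ and $d,D\ge2$. A \emph{$(d,D)$-system} is a finite set $U$ of sequences over $B$ satisfying a common recurrence of order $d$, whose coefficients and initial terms have total degree at most $D$. We write $\mZ(U)$ for the set of common zeros. The first step removes zero-divisors and prime powers at polynomial cost.

\begin{prop}\label{prop:reduce}
Let $p$ be a prime and let $p^e$, $e\ge1$, be the exact power of $p$ dividing $T$. There is $m\ge0$, equal to $0$ if $\mR/p\mR$ is finite, with the following property. From an LRS $\gamma$ of order $d\geq 2$ one can compute in polynomial time a $(d^{O(1)},\|\gamma\|^{O(1)})$-system $U$ of $O(1)$ sequences over $\F_p[X_1,\ldots,X_m]$ such that $\mZ(U)=\{n\mid\gamma_n\in p^e\mR\}$.
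\end{prop}

The proof uses primary decomposition, as in~\cite{Der,DS1}, and then the $p$-derivation of Joyal and Buium~\cite{Joy,Bui}. A reduction to fields by a Hensel-type argument is given in~\cite{DS2}.

The second step is the core of the paper. An integer is \emph{$(r,H,N)$-patterned} in base $p$ if its digit string is a concatenation of at most $r$ blocks, each an initial segment of the $p$-adic expansion of a fraction $a/b$ with $|a|\le H$ and $1\le b\le N$ (Definition~\ref{def:pattern}). Call a function of $d$ and $D$ \emph{moderate} if it is at most $2^{(dD)^{O(1)}}$ and, for each fixed $d$, is at most polynomial in $D$.

\begin{prop}\label{prop:structure}
Fix $p$. There are moderate integers $M,H,Q$, with $M$ computable in polynomial time, and an integer $N\le(dD)^{O(1)}$, such that the following holds. For every $(d,D)$-system $U$ over $\F_p[X_1,\ldots,X_m]$, each $n\in\mZ(U)$ with $n\ge M$ satisfies (a) or (b):
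\begin{enumerate}[nosep,label=(\alph*)]
\item Every $n'\ge M$ with $n'\equiv n\pmod M$ belongs to $\mZ(U)$.
\item We have $m\ge1$, the integer $n$ is $(2d,H,N)$-patterned in base $p$, and the sets
\[
Z_t=\{y\ge1\mid (n\bmod p^t)+p^ty\in\mZ(U)\}\qquad(p^t\le n)
\]
take at most $Q$ distinct values.
\end{enumerate}
\end{prop}

The framework of the proof is Derksen's~\cite{Der}: reading the digits of $n$ produces a chain of vector spaces of non-decreasing dimension. The qualitative shape of the zeros is also his, and height bounds for related equations appear in~\cite{DM}. The new point is the polynomial bound $N$ on the periods. The spaces are defined over a splitting field of degree up to $d!$, so direct estimates only give exponential periods. We attach to each space a rational number whose $p$-adic digits are the digits being read, and bound its denominator by comparing eigenvalues of a monodromy operator.

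The third step checks a compressed zero.

\begin{prop}\label{prop:test}
Fix $p$ and $m$. Given a system $U$ and a straight-line program for the base-$p$ digits of $n$, one can decide in polynomial time whether $n\in\mZ(U)$.
\end{prop}

Finally, an integer that is patterned in two different prime bases is bounded by Stewart's method~\cite{Ste}. The proofs do not rely on the results of~\cite{DM,DS0,DS1,DS2,KLNOW}.

\section{Preliminaries}

\subsection{Patterned Integers}
Digit strings are written with the least significant digit first, and $[w]$ is the integer with digit string $w$. For a rational $s$ with denominator prime to $p$, let $\blk{s}_t$ be the string of its first $t$ $p$-adic digits. Define $s^{(t)}$ by $s=[\blk{s}_t]+p^ts^{(t)}$.

\begin{defn}\label{def:pattern}
An \emph{$(H,N)$-block} is a string $\blk{a/b}_t$ with $p\nmid b$, $|a|\le H$ and $1\le b\le N$. An integer is \emph{$(r,H,N)$-patterned in base $p$} if its digit string is a concatenation of at most $r$ such blocks. A \emph{description} of it lists the triples $(a,b,t)$, with $a,t$ in binary and $b$ in unary.
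\end{defn}

\begin{lem}\label{lem:padic}
Let $s=a/b$ with $b\geq 1$ and $p\nmid b$. Then $bs^{(t)}$ is an integer of absolute value at most $\max(|a|,b)$. If $p^t>|a|$, the digits of $s$ from position $t$ on are periodic, with period at most $b$.
\end{lem}
\begin{proof}
The number $bs^{(t)}$ lies in $\Z[1/p]$ and is $p$-integral, so it is an integer. The first bound follows from $|s^{(t+1)}|\le(|s^{(t)}|+p-1)/p$. If $p^t>|a|$, then $-1-1/b<s^{(t)}<1/b$, so $-1\le s^{(t)}\le0$. Let $\ell\le b$ be the order of $p$ modulo $b$. Then $s^{(t)}=c/(1-p^\ell)=c(1+p^\ell+p^{2\ell}+\cdots)$ for an integer $0\le c<p^\ell$.
\end{proof}

A \emph{straight-line program} (SLP) is a list of strings, each specified as a digit or as the concatenation of two earlier strings. By Lemma~\ref{lem:padic} and repeated doubling, a description can be converted into an SLP in polynomial time. Tracking the pair $([w],p^{|w|})$ turns an SLP into a circuit over $(\N,+,\times)$ computing its value $n$. For $M$ in binary, this circuit yields $n\bmod M$ and $\min(n,M)$ in polynomial time. Equality of the values of two such circuits is in $\mathsf{coRP}$~\cite{Sch}.

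\subsection{Recurrences and Cartier Operators}
A sequence \emph{satisfies} a polynomial $f(Y)$ if it is killed by $f$ applied to the shift. Thus \eqref{eq:rec} says that $\gamma$ satisfies its \emph{characteristic polynomial} $Y^d-a_1Y^{d-1}-\cdots-a_d$.

The sum and the termwise product of LRS of orders $d,d'$ are LRS of orders $d+d'$ and $dd'$: take the characteristic polynomial of the direct sum or the Kronecker product of the companion matrices. Over a polynomial ring in a fixed number of variables over $\Z$ or $\F_p$, these recurrences are computable in polynomial time. By the Cayley--Hamilton theorem, the restriction of an LRS of order $d$ to an arithmetic progression has order $d$. In particular, it vanishes if its first $d$ terms do.

Let $B=\F_p[X_1,\ldots,X_m]$. For a sequence $u$ over $B$ and a digit $j$, there are unique sequences $\Lambda_{\alpha,j}u$ over $B$, indexed by $\alpha\in\{0,\ldots,p-1\}^m$, with
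\begin{equation}\label{eq:cartier}
u_{px+j}=\sum_\alpha X^\alpha\,(\Lambda_{\alpha,j}u)_x^{\,p}.
\end{equation}
The $\F_p$-linear maps $\Lambda_{\alpha,j}$ are the Cartier operators, used in this context in~\cite{Chr,AB}. The definition and the next lemma apply both to sequences indexed by $x\ge0$ and to sequences indexed by $x\ge1$.

\begin{lem}\label{lem:cartier}
We have $u_{px+j}=0$ if and only if $(\Lambda_{\alpha,j}u)_x=0$ for all $\alpha$. If $u$ satisfies $f\in B[Y]$, so does $\Lambda_{\alpha,j}u$. If $\deg u_x\le D(x+1)$ for all $x$, the same holds for $\Lambda_{\alpha,j}u$.
\end{lem}
\begin{proof}
The summands in \eqref{eq:cartier} have no monomial in common. This gives the first claim, and the third follows since $D(px+j+1)/p\le D(x+1)$. If $u$ satisfies $f=\sum f_iY^i$, then it satisfies $f^p=\sum f_i^pY^{pi}$. Hence $\sum_\alpha X^\alpha\big(\sum_if_i(\Lambda_{\alpha,j}u)_{x+i}\big)^p=0$, and each inner sum vanishes.
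\end{proof}

\subsection{Places and Pl\"ucker Coordinates}\label{sub:places}
Let $K=\F_p(X_1,\ldots,X_m)$ and let $F/K$ be a finite extension. Choose a variable $X_i$, and let $\kappa$ be an algebraic closure of the field generated by the other variables. The field $\Omega=\kappa((\pi^{\Q}))$ of Hahn series, that is, series $\sum_{x\in\Q}c_x\pi^x$ with well-ordered support, is algebraically closed~\cite{Mac}. Let $v$ be its valuation. Embed $K$ in $\kappa((\pi))$ by $X_i\mapsto\xi+\pi$ with $\xi\in\kappa$, or by $X_i\mapsto1/\pi$. A \emph{place} of $F$ is an embedding $F\to\Omega$ extending one of these. We use three facts.
\begin{enumerate}[nosep,label=(V\arabic*)]
\item If $y\in F^\times$ has $v(y)=0$ at every place, then $y$ is a root of unity. Otherwise its minimal polynomial over $K$ has a non-constant coefficient. This coefficient has negative valuation under one of the embeddings of $K$, and then so does some root in $\Omega$.
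\item At each place, $v(F^\times)\subseteq\frac1\epsilon\Z$ for some positive integer $\epsilon\le[F:K]$.
\item Let $y\ne0$ be a root of a polynomial of degree $k\ge1$ whose coefficients lie in $B$ and have degree at most $E$. Then $|v(y)|\le E$, and $v(y)$ has denominator at most $k$. Indeed, two terms of the equation have equal valuation, and the valuations of the non-zero coefficients are integers lying all in $[0,E]$ or all in $[-E,0]$.
\end{enumerate}

For a subspace $W\subseteq F^k$, the \emph{Pl\"ucker coordinates} $P_S(W)$ are the maximal minors of a basis matrix, indexed by sets $S$ of columns. They are defined up to a common factor. If $P_S(W)\ne0$, then $W$ has a basis matrix that is the identity on the columns $S$. Its other entries are $\pm P_{S'}(W)/P_S(W)$, where $S'$ arises from $S$ by exchanging one element.

\subsection{Linear Forms in Logarithms}
For a positive fraction $a/b$ in lowest terms, put $\mathrm{ht}(a/b)=\max(1,\log a,\log b)$.

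\begin{thrm}[Matveev~\cite{Mat}, special case]\label{thm:matveev}
There is an effective absolute constant $c_0$ with the following property. Let $\alpha_1,\alpha_2,\alpha_3$ be positive rationals and $b_1,b_2,b_3$ integers with $\alpha_1^{b_1}\alpha_2^{b_2}\alpha_3^{b_3}\ne1$. Then
\[
\log\big|\alpha_1^{b_1}\alpha_2^{b_2}\alpha_3^{b_3}-1\big|\ge-c_0\,\mathrm{ht}(\alpha_1)\,\mathrm{ht}(\alpha_2)\,\mathrm{ht}(\alpha_3)\,\big(1+\log\max_i|b_i|\big).
\]
\end{thrm}

\section{Complexity of the Skolem Problem}

We prove Propositions~\ref{prop:reduce}, \ref{prop:structure} and~\ref{prop:test} in turn. We then derive the upper bounds, and finish with the lower bounds.

\subsection{Reduction to Polynomial Rings over $\F_p$}
The algebraic preparation of $\mR$ is done once, independently of $\gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
By primary decomposition of $p^e\mR$, it suffices to treat a non-zero quotient $A$ of $\mR/p^e\mR$ in which every zero-divisor is nilpotent. The systems for the finitely many components can then be united, using the largest $m$ and the product of the characteristic polynomials. The nilradical $\frp$ of $A$ is prime and contains $p$.

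\textbf{Step 1: coordinates on $A$.} By Noether normalisation there is a homomorphism $B_0=\Z[X_1,\ldots,X_m]\to A$ inducing a finite injective map $\F_p[X_1,\ldots,X_m]\to A/\frp$. If $\mR/p\mR$ is finite, then $m=0$. Since $\frp$ is nilpotent and finitely generated, $A$ is a finite $B_0$-module.

Elements of $B_0\setminus pB_0$ map outside $\frp$, so they are not zero-divisors on $A$. Hence $A$ embeds in $A\otimes_{B_0}\mathcal O$, where $\mathcal O$ is the discrete valuation ring $(B_0)_{pB_0}$. This $\mathcal O$-module is a finite direct sum of modules $\mathcal O/p^i\mathcal O$ with $i\le e$, each of which embeds in $\mathcal O/p^e\mathcal O$. Clearing the denominators of the images of finitely many generators gives an injective $B_0$-linear map
\[
\iota\colon A\to(B_0/p^eB_0)^k.
\]

\textbf{Step 2: lifting the recurrence.} Fix a $B_0$-linear surjection $\eta\colon B_0^h\to A$. For each generator $x$ of $\mR$, fix a matrix $C_x$ over $B_0$ with $\eta C_x=x\eta$. Substituting these matrices into a polynomial representing $a\in\mR$, with the factors of each monomial in a fixed order, gives in polynomial time a matrix $C_a$ with $\eta C_a=a\eta$.

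Let $C$ be the block companion matrix formed from $C_{a_1},\ldots,C_{a_d}$. Let $y\in B_0^{dh}$ have blocks $C_{\gamma_i}y_1$ for $0\le i<d$, where $\eta(y_1)=1$. Then $\eta$ maps the first block of $C^ny$ to the image of $\gamma_n$ in $A$. Applying a fixed matrix that lifts $\iota\eta$, we obtain $k$ LRS of order $dh$ over $B_0$. They all vanish modulo $p^e$ at $n$ exactly when $\gamma_n$ vanishes in $A$.

\textbf{Step 3: from $p^e$ to $p$.} Let $\varphi$ be the endomorphism $X_i\mapsto X_i^p$ of $B_0$, and put $\delta(x)=(\varphi(x)-x^p)/p\in B_0$. If $x=p^iy$ with $i\ge1$ and $p\nmid y$, then
\[
\delta(x)=p^{i-1}\varphi(y)-p^{ip-1}y^p
\]
is divisible by $p$ exactly $i-1$ times, because $\varphi(y)\equiv y^p\not\equiv0\pmod p$. Also $\delta(0)=0$. Therefore
\[
p^e\mid x\iff p\mid\delta^i(x)\ \text{ for all }0\le i<e.
\]
If $u$ is an LRS of order $d'$ over $B_0$, then $\varphi(u)-u^p$ is an LRS of order $d'+(d')^p$. Since $B_0$ is torsion-free, $\delta(u)$ satisfies the same recurrence. We take for $U$ the reductions modulo $p$ of $\delta^i(u)$, for $0\le i<e$ and $u$ among the sequences of Step~2. This involves a constant number of polynomial-time operations.
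\end{proof}

The fixed data in this proof can be found from a presentation of $\mR$. Primary decomposition is effective~\cite{GTZ}, and the remaining maps can be found by enumeration, since their required properties can be checked with Gr\"obner bases.

\subsection{The Digits of a Zero}
In this subsection we prove Proposition~\ref{prop:structure}. Let $f$ be the characteristic polynomial of the $(d,D)$-system $U$. By induction, $\deg u_n\le D(n+1)$ for all $u\in U$ and all $n$. We extend the total degree to $\overline K$ so that $-\deg$ is a valuation. The roots of $f$ then have degree at most $D$.

We first remove repeated roots, as in~\cite[Section~2]{Der}. Let $q<pd$ be the least power of $p$ with $q\ge d$. Let $\theta_1,\ldots,\theta_k$ be the distinct non-zero $q$-th powers of roots of $f$, and put
\[
g(Y)=\prod_{i=1}^k(Y-\theta_i),\qquad F=K(\theta_1,\ldots,\theta_k),\qquad D_1=dqD.
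\]
The inseparable degree of a root of $f$ divides $q$, so the $\theta_i$ are separable over $K$. They are integral over $B$ and are permuted by the automorphisms of $\overline K/K$. Hence $g\in B[Y]$, its coefficients have degree at most $D_1$, and $F/K$ is Galois of degree at most $d!$. Moreover $f$ divides $Y^qg(Y^q)$, as its roots have multiplicity at most $q$.

Call a sequence $(u_x)_{x\ge1}$ over $B$ \emph{admissible} if it satisfies $g$ and $\deg u_x\le D_1(x+1)$ for all $x$. It has a unique \emph{coefficient vector} $c\in F^k$ with $u_x=\sum_ic_i\theta_i^x$. An \emph{admissible space} is an $F$-span of such vectors.

Put $i$ and $i'$ in the same \emph{class} if $\theta_i/\theta_{i'}$ is a root of unity. Such a ratio has degree at most $d^2$ over $K$, hence over $\F_p$. Its order therefore divides $M_0=\prod_{i=1}^{d^2}(p^i-1)$. We set $M=qM_0$.

Fix $n\in\mZ(U)$ with $n\ge M$. Write $n=qx+n_0$ with $0\le n_0<q$, and let $j_0\cdots j_L$ be the digits of $x\ge1$, with $j_L\ne0$. Define
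\[
U_0=\{(u_{qy+n_0})_{y\ge1}\mid u\in U\},\qquad U_{t+1}=\{\Lambda_{\alpha,j_t}u\mid u\in U_t,\ \alpha\in\{0,\ldots,p-1\}^m\}.
\]
The sequences in $U_0$ are admissible, and by Lemma~\ref{lem:cartier} so are those in $U_t$. For $0\le t\le L$, let $W_t$ be the span of the coefficient vectors of $U_t$. The same lemma gives, for $y\ge1$,
\begin{equation}\label{eq:state}
(x\bmod p^t)+p^ty\in\mZ(U_0)\iff\sum_ic_i\theta_i^y=0\ \text{ for all }c\in W_t.
\end{equation}

Write $\theta^jW$ for the image of $W$ under $\operatorname{diag}(\theta_i^j)$. Write $W^{(p)}$ for the span of the coordinatewise $p$-th powers of the vectors in $W$; its Pl\"ucker coordinates are $P_S(W)^p$. The $\theta_i^p$ are distinct and non-zero, so we may compare coefficients in \eqref{eq:cartier}. This gives $\theta^{j_t}W_t\subseteq W_{t+1}^{(p)}$. Thus $\dim W_t$ is non-decreasing, and
\begin{equation}\label{eq:step}
\theta^{j_t}W_t=W_{t+1}^{(p)}\qquad\text{whenever }\dim W_t=\dim W_{t+1}.
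\end{equation}

Call $W$ \emph{split} if it is the direct sum of its intersections with the coordinate subspaces given by the classes. If $m=0$, there is at most one class and every space is split.

\begin{lem}\label{lem:split}
If some $W_t$ is split, then $n$ satisfies (a).
\end{lem}
\begin{proof}
Let $y=\lfloor x/p^t\rfloor\ge1$. By \eqref{eq:state} and splitting, $\sum_{i\in I}c_i\theta_i^y=0$ for every $c\in W_t$ and every class $I$. These equations persist when a multiple of $M_0$ is added to $y$. Hence $x+p^tM_0z\in\mZ(U_0)$ for all $z\in\N$. For $c\in W_0$ this reads
\[
\sum_I\Big(\sum_{i\in I}c_i\theta_i^x\Big)\eta_I^z=0\qquad(z\in\N),
\]
where $\eta_I$ is the common value of $\theta_i^{p^tM_0}$ on $I$. The $\eta_I$ are distinct, so every inner sum vanishes. Consequently every $x'\ge1$ with $x'\equiv x\pmod{M_0}$ lies in $\mZ(U_0)$, which gives (a).
\end{proof}

We now introduce the invariant that controls non-split spaces. Given a place, put $\mu_i=v(\theta_i)$ and $\mu(S)=\sum_{i\in S}\mu_i$. By (V3), $|\mu_i|\le D_1$ and $\mu_i$ has denominator at most $d$. Define
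\[
\Psi_W(s)=\min_{S\,:\,P_S(W)\ne0}\big(v(P_S(W))+s\mu(S)\big).
\]
A \emph{corner} of $W$ is a real number $s$ at which the minimum is attained by two sets with different values of $\mu(S)$. There are finitely many corners. There is at least one, unless $\mu(S)$ is constant on the sets with $P_S(W)\ne0$. Put
\[
H_0=4(d!)^2d^3D_1,\qquad h=\lfloor\log_pH_0\rfloor,\qquad H=pH_0,\qquad N=2d^4D_1.
\]

\begin{lem}\label{lem:height}
Let $W$ be admissible. Fix a place, and let $\epsilon\le d!$ be as in (V2). Every ratio $y$ of non-zero Pl\"ucker coordinates of $W$ satisfies $|\epsilon v(y)|\le H_0$. Every corner of $W$ is a quotient of two integers of absolute value at most $H_0$.
\end{lem}
\begin{proof}
Let $\Delta=\det(\theta_i^x)_{1\le i,x\le k}\ne0$, and let $c$ be the coefficient vector of an admissible sequence $u$. By Cramer's rule, $\Delta c_i$ is a determinant whose entries are among the $\theta_{i'}^x$ and $u_x$ with $x\le k$. So it is integral over $B$, and all its conjugates have degree at most $2d^2D_1$.

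Compute Pl\"ucker coordinates from a basis of such vectors. Then $\Delta^{\dim W}P_S(W)$ is integral, and its conjugates have degree at most $2d^3D_1$. Its characteristic polynomial for $F/K$ has coefficients in $B$ of degree at most $2\,d!\,d^3D_1$. The first claim follows from (V3). A corner has the form
\[
\frac{\epsilon\, v(P_S(W)/P_{S'}(W))}{\epsilon\,(\mu(S')-\mu(S))},
\]
and the denominator is an integer of absolute value at most $2\,d!\,dD_1\le H_0$.
\end{proof}

The bound $H_0$ is exponential in $d$. The next lemma replaces it by a polynomial where it matters. The space $\overline W$ in its proof is an initial space in the sense of tropical geometry~\cite{SS}.

\begin{lem}\label{lem:denominator}
If a corner $s$ of an admissible space $W$ has denominator prime to $p$, then this denominator is at most $N$.
\end{lem}
\begin{proof}
Use the place to regard $F$ as a subfield of $\Omega$, and extend $W$ to a subspace of $\Omega^k$.

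\textbf{Step 1: a symmetry of $W$.} The group of roots of unity in $\kappa$ is isomorphic to $\Q/\Z[1/p]$. Choose a homomorphism $\omega\colon\Q\to\kappa^\times$ with kernel $\Z[1/p]$. Then
\[
\sigma\Big(\sum c_x\pi^x\Big)=\sum c_x\,\omega(x)\,\pi^x
\]
is an automorphism of $\Omega$. It fixes $K$, preserves $v$, and acts trivially on the residue field $\kappa$. Hence $\sigma(\theta_i)=\theta_{\tau(i)}$ for a permutation $\tau$ with $\mu_{\tau(i)}=\mu_i$.

Applying $\sigma$ to $u_x=\sum c_i\theta_i^x$ shows that the coefficient vector of an admissible sequence satisfies $c_{\tau(i)}=\sigma(c_i)$. So $W$ is stable under the semilinear map $G$ given by $(Gy)_{\tau(i)}=\sigma(y_i)$. It follows that $W'=\operatorname{diag}(\pi^{s\mu_i})W$ is stable under the conjugate map $G'$, where
\[
(G'y)_{\tau(i)}=\omega(-s\mu_i)\,\sigma(y_i).
\]

\textbf{Step 2: reduction.} Let $\mathcal O$ be the valuation ring of $\Omega$, and let $\overline W\subseteq\kappa^k$ be the image of $W'\cap\mathcal O^k$. It is stable under the $\kappa$-linear map $\overline G\colon e_i\mapsto\omega(-s\mu_i)e_{\tau(i)}$.

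The Pl\"ucker coordinates of $W'$ have valuations $v(P_S(W))+s\mu(S)$. Choose $S_0$ attaining the minimum $\Psi_W(s)$. The basis matrix of $W'$ that is the identity on the columns $S_0$ has entries in $\mathcal O$, and its rows generate $W'\cap\mathcal O^k$. Reducing it shows that $P_S(\overline W)\ne0$ exactly for the sets $S$ attaining the minimum.

For $\lambda\in\Q$, let $E_\lambda$ be the span of the $e_i$ with $\mu_i=\lambda$. If $\overline W=\bigoplus_\lambda(\overline W\cap E_\lambda)$, then each $S$ with $P_S(\overline W)\ne0$ contains exactly $\dim(\overline W\cap E_\lambda)$ indices with $\mu_i=\lambda$. All these sets would have the same $\mu(S)$. As $s$ is a corner, $\overline W$ does not decompose in this way.

\textbf{Step 3: a shared eigenvalue.} Each $E_\lambda$ is $\overline G$-stable. If the spectra of $\overline G$ on these spaces were pairwise disjoint, the projections onto them would be polynomials in $\overline G$, and $\overline W$ would decompose. So two cycles of $\tau$, of lengths $\ell,\ell'\le d$ and passing through indices $i,i'$ with $\mu_i\ne\mu_{i'}$, contribute a common eigenvalue $\zeta$.

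On the span of the first cycle, $\overline G^{\,\ell}$ is the scalar $\omega(-\ell s\mu_i)$. Thus $\zeta^\ell=\omega(-\ell s\mu_i)$, and likewise $\zeta^{\ell'}=\omega(-\ell's\mu_{i'})$. Comparing the two expressions for $\zeta^{\ell\ell'}$ gives
\[
\ell\ell's(\mu_i-\mu_{i'})\in\Z[1/p].
\]
Write $\mu_i-\mu_{i'}=A/A'$ with $1\le A'\le d^2$ and $0<|A|\le2d^2D_1$. Then $\ell\ell'As$ lies in $\Z[1/p]$ and is $p$-integral, so it is an integer. The denominator of $s$ therefore divides $\ell\ell'|A|\le N$.
\end{proof}

From now on suppose that no $W_t$ is split. A \emph{run} is a maximal interval $[t_0,t_1]\subseteq[0,L]$ on which $\dim W_t$ is constant. Since $0$ and $F^k$ are split, there are at most $d-1$ runs.

\begin{lem}\label{lem:digits}
Let $[t_0,t_1]$ be a run with $t_1-t_0\ge h$. Then $j_{t_0}\cdots j_{t_1-h-1}$ is an $(H_0,N)$-block.
\end{lem}
\begin{proof}
Since $W_{t_0}$ is not split, its reduced echelon matrix has a row with pivot column $i$ and a non-zero entry in a column $i'$ of another class. By (V1) there is a place with $\mu_i\ne\mu_{i'}$. The pivot set, and the set obtained from it by exchanging $i$ for $i'$, have non-zero Pl\"ucker coordinates and different values of $\mu$. So $W_{t_0}$ has a corner at this place.

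For $t_0\le t<t_1$, equation \eqref{eq:step} says that, up to a common factor,
\begin{equation}\label{eq:plucker}
P_S(W_{t+1})^p=P_S(W_t)\prod_{i\in S}\theta_i^{j_t}.
\end{equation}
Hence $p\Psi_{W_{t+1}}(s)-\Psi_{W_t}(j_t+ps)$ is constant, and $s$ is a corner of $W_{t+1}$ if and only if $j_t+ps$ is a corner of $W_t$. The least corners $s_t$ of the $W_t$ therefore exist and satisfy
\[
s_t=j_t+p\,s_{t+1}\qquad(t_0\le t<t_1).
\]
By Lemma~\ref{lem:height}, $p^hs_{t_1}$ is $p$-integral. So $s_t$ is $p$-integral for $t_0\le t\le t_1-h$, and $j_{t_0}\cdots j_{t_1-h-1}$ is an initial segment of the $p$-adic expansion of $s_{t_0}$. Lemmas~\ref{lem:height} and~\ref{lem:denominator} bound the numerator and the denominator of $s_{t_0}$.
\end{proof}

\begin{lem}\label{lem:count}
On a run, $W_t$ takes $O\big(h+N\,d!\,p^{\min(N,d!)}\big)$ distinct values.
\end{lem}
\begin{proof}
Put $t_2=t_0+h+1$ and $t_3=t_1-h$. We may assume $t_3-t_2\ge N+h+2$, as otherwise the run has length $O(h+N)$. By Lemmas~\ref{lem:digits} and~\ref{lem:padic}, the digits $j_t$ with $t_2\le t<t_3$ have a period $\ell\le N$.

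By \eqref{eq:plucker}, the reduced echelon matrices of the $W_t$ in the run have the same pivots, and their non-zero entries occupy the same positions. Let $c_t$ be a non-zero entry, in column $i'$ of the row with pivot $i$. By \eqref{eq:step}, $c_{t+1}^p=c_t(\theta_{i'}/\theta_i)^{j_t}$. Hence the quotients $z_t=c_{t+\ell}/c_t$ satisfy
\[
z_{t+1}^p=z_t\qquad(t_2\le t<t_3-\ell).
\]
In particular $z_{t_2}$ is a $p^{h+2}$-th power in $F$. At every place, the integer $\epsilon v(z_{t_2})$ is thus divisible by $p^{h+2}>2H_0$. By Lemma~\ref{lem:height} its absolute value is at most $2H_0$, so it is zero. By (V1), all $z_t$ with $t_2\le t\le t_3-\ell$ lie in the field $F\cap\overline{\F}_p=\F_{p^\nu}$, where $\nu\le d!$.

Let $\phi$ be the inverse of the automorphism $z\mapsto z^{p^\ell}$ of $\F_{p^\nu}$. For $t\ge t_2$ and $t+b\ell\le t_3$ we have
\[
c_{t+b\ell}/c_t=z_t\,\phi(z_t)\cdots\phi^{b-1}(z_t).
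\]
For $b=\nu$ the right-hand side is fixed by $\phi$, so it lies in the field with $p^{\gcd(\ell,\nu)}$ elements. For $b=\nu(p^{\gcd(\ell,\nu)}-1)$ it therefore equals $1$. This $b$ does not depend on the entry. So $W_t$ has period $b\ell\le N\,d!\,p^{\min(N,d!)}$ on $[t_2,t_3]$, and only $O(h)$ indices of the run lie outside this interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
If some $W_t$ is split, Lemma~\ref{lem:split} applies. Otherwise $m\ge1$. A string of at most $h+1$ digits represents an integer below $H$, so it is an $(H,N)$-block. The digits of $n$ consist of the $\log_pq\le h$ digits of $n_0$, followed by the digits of at most $d-1$ runs. By Lemma~\ref{lem:digits}, each run contributes at most two blocks. Thus $n$ is $(2d,H,N)$-patterned.

By \eqref{eq:state}, $W_t$ determines $Z_{t+\log_pq}$. So Lemma~\ref{lem:count} allows $Q=O\big(d(h+N\,d!\,p^{\min(N,d!)})\big)$. This is moderate: use $\min(N,d!)\le N$ for the general bound, and $\min(N,d!)\le d!$ for fixed $d$. The formulas for $M$ and $H$ show that they are moderate too.
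\end{proof}

\subsection{Testing a Compressed Index}
We keep track of linear spans of products of operators, as in equivalence tests for weighted automata~\cite{Tze}.

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Let $U$ be a $(d,D)$-system with characteristic polynomial $f$. Let $V\supseteq U$ be the $\F_p$-space of sequences over $B$ that satisfy $f$ and have $\deg u_x\le D(x+1)$ for $x<d$. By induction, this degree bound then holds for all $x$. An element of $V$ is determined by its first $d$ terms, so $\dim V\le d(dD+1)^m$. By Lemma~\ref{lem:cartier}, each $\Lambda_{\alpha,j}$ is an endomorphism of $V$. Its matrix is computed from the first $pd$ terms of the sequences in a basis.

For a string $w=j_0\cdots j_{t-1}$, let $\mathcal E(w)\subseteq\operatorname{End}(V)$ be the span of all products $\Lambda_{\alpha_{t-1},j_{t-1}}\cdots\Lambda_{\alpha_0,j_0}$. Then $\mathcal E(ww')$ is spanned by the products of a basis element of $\mathcal E(w')$ with a basis element of $\mathcal E(w)$. All these spaces have dimension at most $(\dim V)^2$. Gaussian elimination therefore computes a basis for each string of the SLP in polynomial total time. By Lemma~\ref{lem:cartier}, $[w]\in\mZ(U)$ if and only if $(\Lambda u)_0=0$ for all $u\in U$ and all $\Lambda$ in a basis of $\mathcal E(w)$.
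\end{proof}

\subsection{Combining the Primes}
The next lemma adapts Stewart's argument~\cite{Ste} to signed coefficients.

\begin{lem}\label{lem:twobases}
Let $p\ne q$ be primes. There is a constant $c$ with the following property. Suppose that a positive integer $n$ satisfies
\[
n=\sum_{i=1}^ra_ip^{k_i}=\sum_{i=1}^rb_iq^{l_i},
\]
where $k_i,l_i\in\N$ and the integers $a_i,b_i$ have absolute value at most $H$. Then $\log n\le9(\log4rH)^2(cr)^{4r}$.
\end{lem}
\begin{proof}
Put $\lambda=\log n$ and $Y_0=\log4rH$. We may assume $\lambda\ge3$. Let $G=c_1\log\lambda$, where $c_1\ge2$ is chosen below. Among the $2r+1$ intervals $(Y_0G^i,Y_0G^{i+1}]$ with $0\le i\le2r$, one contains none of the $2r$ numbers $\log(n/p^{k_i})$ and $\log(n/q^{l_i})$. Call it $(Y,GY]$.

Let $k,l\in\N$ be least with $p^k,q^l\ge ne^{-Y}$. The terms with $k_i\ge k$ sum to $Ap^k$, and those with $l_i\ge l$ sum to $A'q^l$, for integers $A,A'$. By the choice of $Y$,
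\[
|n-Ap^k|,\ |n-A'q^l|\le rHne^{-GY}\le n/4.
\]
It follows that $1\le A,A'\le2e^Y$, that $k,l\le2\lambda$, and that
\[
\big|(A/A')\,p^kq^{-l}-1\big|\le4rHe^{-GY}\le e^{-(G-1)Y}.
\]
If the left-hand side is non-zero, Theorem~\ref{thm:matveev} bounds it below by $e^{-c_2Y\log\lambda}$, where $c_2$ depends only on $p$ and $q$. This is impossible for $c_1=c_2+2$.

Hence $Ap^k=A'q^l$, so $p^k\mid A'$ and $ne^{-Y}\le2e^Y$. This gives $\lambda\le3Y\le3Y_0(c_1\log\lambda)^{2r}$. Using $\log\lambda\le4r\lambda^{1/(4r)}$, we obtain $\lambda^{1/2}\le3Y_0(4c_1r)^{2r}$.
\end{proof}

Let $\gamma$ be an LRS over $\mR$. By padding the recurrence we may assume $d\ge2$. For each prime $p\mid T$, let $U_p$ be the system from Proposition~\ref{prop:reduce}, and let $d_p$ be its order. The Chinese Remainder Theorem gives
\[
\mZ(\gamma)=\bigcap_{p\mid T}\mZ(U_p).
\]
Let $M_p$ be the modulus of Proposition~\ref{prop:structure} for $U_p$, and now write $M=\prod_pM_p$. Let $r,H,N,Q$ be the maxima over $p$ of $2d_p$ and of the other three bounds. Then $r\le d^{O(1)}$ and $N\le\|\gamma\|^{O(1)}$, while $M,H,Q$ are moderate in $d$ and $\|\gamma\|$.

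Call $n\ge M$ \emph{$p$-periodic} if it satisfies (a) for $U_p$. With $\nu=n\bmod M_p$, this is equivalent to
\begin{equation}\label{eq:periodic}
\nu+M_p,\ \nu+2M_p,\ \ldots,\ \nu+d_pM_p\in\mZ(U_p).
\end{equation}
These integers have polynomially many digits, so Proposition~\ref{prop:test} checks \eqref{eq:periodic} in polynomial time.

\begin{lem}\label{lem:least}
Let $n$ be the least zero of $\gamma$, and suppose $n\ge2M$. Let $\Pi$ be the set of primes $p\mid T$ for which $n$ is not $p$-periodic. Then $\Pi\ne\emptyset$. For each $p\in\Pi$, the ring $\mR/p\mR$ is infinite and $n$ is $(r,H,N)$-patterned in base $p$. Moreover $\log n$ has a moderate bound.
\end{lem}
\begin{proof}
If $\Pi$ were empty, $n-M$ would be a smaller zero. The assertions on $p\in\Pi$ follow from Propositions~\ref{prop:reduce} and~\ref{prop:structure}. It remains to bound $n$.

\textbf{Case 1: $\Pi=\{p\}$.} For each $t$ with $M\le p^t\le n$, consider the triple
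\[
\big(Z_t,\ (n\bmod p^t)\bmod M,\ p^t\bmod M\big).
\]
Suppose that the triples for some $t<t'$ coincide, and put $n'=(n\bmod p^t)+p^t\lfloor n/p^{t'}\rfloor$. Then $n'\in\mZ(U_p)$, because $\lfloor n/p^{t'}\rfloor\in Z_{t'}=Z_t$. Also $n'\equiv n\pmod M$ and $M\le n'<n$. By periodicity at the other primes, $n'$ is a zero of $\gamma$, a contradiction. So $n$ has at most $QM^2+\log_pM+2$ digits in base $p$.

\textbf{Case 2: $\Pi$ contains two primes $p\ne q$.} A block $\blk{s}_t$ starting at position $k$ contributes $sp^k-s^{(t)}p^{k+t}$ to $n$. Let $\beta\le N^{2r}$ be the product of the denominators in the two descriptions of $n$. By Lemma~\ref{lem:padic}, $\beta n$ is a combination of at most $2r$ powers of $p$, and also of at most $2r$ powers of $q$, with integer coefficients bounded by $N^{2r}(H+N)$. Lemma~\ref{lem:twobases} gives a moderate bound on $\log n$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:least}]
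The bounds on the least zero follow from Lemma~\ref{lem:least}.

\textbf{Certificates.} A certificate of the first kind is an integer $n<2M$ in binary. It is checked by applying Proposition~\ref{prop:test} to each $U_p$.

A certificate of the second kind consists of a non-empty set $\Pi$ of primes $p\mid T$ with $\mR/p\mR$ infinite and, for each $p\in\Pi$, a description of an integer $n_p$ in base $p$. Let $n$ denote the first of the $n_p$. The verifier checks that:
\begin{enumerate}[nosep,label=(\arabic*)]
\item $n\ge M$, and $n_p\in\mZ(U_p)$ for each $p\in\Pi$;
\item condition \eqref{eq:periodic} holds for each prime $p\mid T$ outside $\Pi$;
\item all the $n_p$ are equal.
\end{enumerate}
If all checks succeed, then $\gamma_n=0$. Conversely, if $\gamma$ has a zero, Lemma~\ref{lem:least} supplies a certificate of one of the two kinds. It has polynomial length, because $r$ and $N$ are polynomial, while $M$, $H$ and the block lengths are moderate.

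Checks (1) and (2) take deterministic polynomial time, and check (3) is in $\mathsf{coRP}$. Hence $\Sk(\mR)\in\NP^{\RP}$. If $\mR/p\mR$ is infinite for at most one $p$, then (3) is vacuous and $\Sk(\mR)\in\NP$.

For the reduction to SAT, repeat the test in (3) until its error probability is below one quarter of the reciprocal of the number of certificates. Choose the random bits once. With probability at least $3/4$ they give the correct answer for every certificate. With these bits fixed, the existence of an accepted certificate is an $\NP$ statement.

\textbf{Fixed order.} Here $r$ is bounded, while $M,H,N$ and the number of digits of the least zero are polynomial in $\|\gamma\|$. The integers below $2M$, together with the patterned integers of the allowed length, thus form a list of polynomially many candidates. Each has polynomially many digits. We write each in every base $p\mid T$ and apply Proposition~\ref{prop:test}.

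\textbf{Finite rings of characteristic $p^e$.} Here $U_p$ consists of $O(1)$ sequences over $\F_p$. The sequence $\prod_{u\in U_p}(1-u^{p-1})$ is an LRS of polynomial order $d'$, and it is non-zero exactly on $\mZ(\gamma)$. It suffices to inspect its first $d'$ terms.
\end{proof}

\subsection{Lower Bounds}
Suppose that $\mR$ is infinite. Then $\mR/\frp$ is infinite for some minimal prime $\frp$, since otherwise the reduced quotient of $\mR$, and hence $\mR$ itself, would be finite. Let $p$ be the characteristic of $\mR/\frp$. Some generator $x$ of $\mR$ is transcendental over $\F_p$ modulo $\frp$. As $\frp$ is minimal, it is the annihilator of some $z\in\mR$.

The map $y(X)\mapsto y(x)z$ is then a well-defined injection $\F_p[X]\to\mR$. It turns an LRS over $\F_p[X]$ into an LRS over $\mR$ of polynomial size with the same zeros. So it suffices to work over $\F_p[X]$. There, the common zeros of $u^{(0)},\ldots,u^{(s-1)}$ are the zeros of the single LRS $\sum_iX^iu^{(i)}(X^s)$, so it suffices to construct systems. Let $\ell_1<\ell_2<\cdots$ be the primes.

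\begin{proof}[Proof of $\NP$-hardness in Theorem~\ref{thm:main}]
We use the classical encoding by residues~\cite{SM,BP}. Given a 3-CNF formula in $k$ variables, let $n$ represent the assignment in which the $i$-th variable is true exactly when $\ell_i\mid n$. Every assignment is represented. For each clause, take the sequence that is $0$ if the clause is satisfied and $1$ otherwise. It has period at most $\ell_k^3$, so it is an LRS of polynomial order. These sequences have a common zero exactly when the formula is satisfiable.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:least}]
The sequence $(X+1)^n-X^n-1$ has zero set $\{p^t\mid t\in\N\}$~\cite[Example~1.3]{Der}. For $i\le k$, choose $\alpha_i$ of degree $\ell_i$ over $\F_p$. The $\ell_i$ coordinates of $\alpha_i^n-\alpha_i^{p^{\ell_i-1}}$ in an $\F_p$-basis are LRS of order $\ell_i+1$. They all vanish at $n=p^t$ exactly when $t\equiv-1\pmod{\ell_i}$. The resulting system has size $k^{O(1)}$, and its least zero is $p^{\ell_1\cdots\ell_k-1}\ge2^{2^k-1}$.
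\end{proof}

\end{document}
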